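\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline\Omega}

\begin{document}

\title{\large\bf Boundedness and asymptotic behavior of solutions to an urban crime model with weakly enhanced diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the urban crime model
$$
\left\{\begin{array}{ll}
u_t=\nabla\cdot\big(D(u)\nabla u-\chi\displaystyle\frac uv\nabla v\big)-uv+B_1,& x\in\Omega,\ t>0,\\[2mm]
v_t=d\Delta v-v+uv+B_2,& x\in\Omega,\ t>0,
\end{array}\right.
$$
in a smooth bounded domain $\Omega\subset\mathbb R^N$, with $\chi,d>0$. For $D(u)=u^{m-1}$, bounded solutions were known to exist for all $\chi$ in convex planar domains when $m>\frac32$. We prove that every $m>1$ suffices, in every dimension, for all $\chi$ and $d$ and for arbitrarily large data. In fact, it is enough that $D$ be eventually nondecreasing and exceed the constant $d+\chi\max\{1,\frac N2\}$. The proof rests on a change of variable which removes the cross-diffusion and obeys a maximum principle. When $B_1$ and $B_2$ are constants and $B_2$ is large, we also show that the solutions converge exponentially to the homogeneous equilibrium.
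\end{abstract}

\noindent {\bf\em Key words:}~Urban crime, logarithmic sensitivity, nonlinear diffusion, boundedness, asymptotic behavior

\noindent {\bf\em 2020 Mathematics Subject Classification}:~35A01, 35B40, 35B50, 35K65, 35Q91

\section{Introduction}

Residential burglary tends to cluster in small areas known as hotspots. One explanation is a feedback loop: a burglary makes a house and its neighbors more attractive to offenders, and offenders move toward attractive places. Short et al.~\cite{Short} described this mechanism by a cross-diffusion system, which has since become a basic continuum model of urban crime. The feedback in their system is stronger than in the Keller--Segel model, because the attractant is produced at a rate proportional to its own size. It is therefore natural to ask what keeps a hotspot from collapsing into a singularity. Rodr\'iguez and Winkler \cite{RW2} studied one such mechanism, namely that offenders disperse faster where they are crowded.

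This leads to the problem
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\big(D(u)\nabla u-\chi\displaystyle\frac uv\nabla v\big)-uv+B_1(x,t),& x\in\Omega,\ t>0,\\[2mm]
v_t=d\Delta v-v+uv+B_2(x,t),& x\in\Omega,\ t>0,\\[1mm]
D(u)\displaystyle\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0,& x\in\partial\Omega,\ t>0,\\[2mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),& x\in\Omega,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge1$. Here $u$ is the density of offenders, $v$ is the attractiveness, and $uv$ is the rate of burglaries. The sources $B_1$ and $B_2$ describe the arrival of new offenders and the intrinsic attractiveness of a site. The constants $\chi$ and $d$ are positive, and the derivation in \cite{Short} gives $\chi=2$.

Throughout, we suppose that
\begin{equation}\label{1.2}
\left\{\begin{array}{l}
B_1,B_2\in C^1(\Om\times[0,\infty))\ \hbox{are nonnegative and bounded},\\[1mm]
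u_0,v_0\in W^{1,\infty}(\Omega),\quad u_0\ge0\ \hbox{and}\ v_0>0\ \hbox{in}\ \Om,
\end{array}\right.
\end{equation}
and that the diffusivity satisfies
\begin{equation}\label{1.3}
\left\{\begin{array}{l}
D\in C^0([0,\infty))\cap C^3((0,\infty)),\quad D>0\ \hbox{on}\ (0,\infty),\\[1mm]
D'(s)\ge0\ \hbox{for large}\ s,\quad \displaystyle\lim_{s\to\infty}D(s)>d+\chi\max\Big\{1,\frac N2\Big\}.
\end{array}\right.
\end{equation}
The limit may be infinite. Thus $D(s)=s^{m-1}$ with any $m>1$, and also $D(s)=\ln\ln(3+s)$, satisfy \eqref{1.3} whatever the values of $\chi$, $d$ and $N$.

Two special cases of \eqref{1.1} have been studied, mostly with $d=1$. The first is that of linear diffusion, $D\equiv1$. Classical solutions are then global when $N=1$ \cite{RW1}, when $\chi<\frac2N$ \cite{Freitag}, and under other smallness conditions \cite{AKL,TW}. For arbitrary $\chi$, global renormalized radial solutions in a disk were constructed in \cite{W19}. For $N\ge3$, Fuest and Heihoff \cite{FH} showed that solutions can become arbitrarily large in a singular parameter limit. Variants with logistic damping are treated in \cite{Heihoff,Le,LX}, and a variant with sublinear advection in \cite{JW}.

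The second case is that of porous medium diffusion, $D(s)=s^{m-1}$. In convex planar domains, Rodr\'iguez and Winkler \cite{RW2} obtained global, locally bounded weak solutions for all $\chi>0$ provided that
$$m>\frac32,$$
and these are globally bounded under a positivity condition on $B_2$. Smaller values $m>1$ were reached in \cite{YY}, but only for small $\chi$, which excludes $\chi=2$. To our knowledge, it has remained open whether every $m>1$ prevents blow-up, both in the plane and in higher dimensions. For comparison, when the signal is consumed, very weak diffusion enhancement is known to suffice in three dimensions \cite{W22}. In that setting, however, the signal is bounded from the outset, whereas in \eqref{1.1} only its integral is evidently controlled.

Our first result answers this question. Let $A(s):=\int_0^sD(\sigma)d\sigma$. By a global weak solution of \eqref{1.1} we mean a pair of functions $0\le u\in L^\infty_{loc}(\Om\times[0,\infty))$ and $0<v\in C^0(\Om\times[0,\infty))$ such that $A(u)$ and $v$ lie in $L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ and
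\begin{equation}\label{1.4}
\begin{aligned}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\Big\{\Big(\chi\frac uv\nabla v-\nabla A(u)\Big)\cdot\nabla\varphi+(B_1-uv)\varphi\Big\},\\
-\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big\{-d\nabla v\cdot\nabla\varphi+(B_2-v+uv)\varphi\big\}
\end{aligned}
\end{equation}
for all $\varphi\in C_c^\infty(\Om\times[0,\infty))$.

\begin{theorem}\label{th1}
Let $N\ge1$, $\chi>0$ and $d>0$, and assume \eqref{1.2} and \eqref{1.3}. Then \eqref{1.1} has a global weak solution such that
\begin{equation}\label{1.5}
\sup_{0<t<T}\Big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,q}(\Omega)}+\Big\|\frac1{v(\cdot,t)}\Big\|_{L^\infty(\Omega)}\Big\}<\infty
\end{equation}
for all finite $T>0$ and $q\ge2$. If in addition
\begin{equation}\label{1.6}
\liminf_{t\to\infty}\io B_2(\cdot,t)>0,
\end{equation}
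then \eqref{1.5} holds with $T=\infty$, and there is a constant $C_\infty$, independent of $u_0$ and $v_0$, such that
\begin{equation}\label{1.7}
\limsup_{t\to\infty}\big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big\}\le C_\infty.
\end{equation}
If $D\in C^3([0,\infty))$ and $D(0)>0$, the solution can be taken to be classical.
\end{theorem}

In particular, the condition $m>\frac32$ of \cite{RW2} can be replaced by $m>1$, and neither convexity nor $N=2$ is needed. Even a bounded enhancement is enough: for the original values $N=2$ and $\chi=2$, the diffusivity only has to rise above $2+d$ at large densities. The case $D\equiv1$, $\chi=2$ is not covered by \eqref{1.3}. We also make no claim of uniqueness when $D$ is degenerate.

Our second result concerns constant sources. In this case \eqref{1.1} has the homogeneous equilibrium
$$u_*=\frac{B_1}{B_1+B_2},\qquad v_*=B_1+B_2 .$$
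We show that a large intrinsic attractiveness dissolves all hotspots, however strong they are initially.

\begin{theorem}\label{th2}
Let $N\ge1$, $\chi>0$ and $d>0$, and assume \eqref{1.3}. There is $\kappa>0$, depending only on $\Omega$, $\chi$, $d$ and $D$, with the following property. If $B_1\ge0$ and $B_2$ are constants with
\begin{equation}\label{1.8}
B_2\ge\kappa(1+B_1),
\end{equation}
then for all initial data as in \eqref{1.2} the solution constructed in Theorem \ref{th1} satisfies
\begin{equation}\label{1.9}
\|u(\cdot,t)-u_*\|_{L^2(\Omega)}+\|v(\cdot,t)-v_*\|_{W^{1,2}(\Omega)}\le Ce^{-\frac14\min\{d,\frac12\}t}\quad\hbox{for all }t>0
\end{equation}
with some $C>0$. Moreover, $u-u_*$ decays exponentially in $L^r(\Omega)$ for every $r<\infty$, and $v-v_*$ decays exponentially in $L^\infty(\Omega)$.
\end{theorem}

The difficulty in \eqref{1.1} is that the basic estimates control only $\io u$ and $\io v$, while the production term $uv$ is quadratic. Our starting point is the idea behind the boundedness theorem of Pang and Wang \cite{PW} for a model of tumor angiogenesis. Following Morales-Rodrigo and Tello \cite{MT}, they absorb a logarithmic taxis term and a haptotaxis term into the new unknown $p(1+c)^{-\alpha}e^{-\rho w}$, where $p$ is the cell density and $c,w$ are the attractants. The resulting equation has no second derivatives of the non-diffusing attractant $w$, but it still contains $\Delta c$. In \cite{PW} this term is handled by an iteration that works in at most two dimensions.

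For \eqref{1.1}, the logarithm of the corresponding unknown is $\int^u\frac{D(s)}sds-\chi\ln v$. We correct it by the diffusivity of the attractant and work with
\begin{equation}\label{1.10}
\Theta=\int^u\frac{D(s)-d}{s}\,ds-\chi\ln v .
\end{equation}
After this correction the term $\Delta v$ cancels completely. The remaining quadratic gradient terms have a favorable sign wherever $D\ge d+\chi$ and $D'\ge0$, and the production term $uv$ contributes a damping (Lemma \ref{l5}). The maximum principle then gives $u\le Cv^\gamma$ for some $\gamma<\frac2N$. This makes the second equation subcritical with respect to $\io v$, and boundedness follows.

The gradient of \eqref{1.10} with respect to $(u,v)$ is a left eigenvector of the diffusion matrix. The use of such functions belongs to the theory of invariant regions of Chueh, Conley and Smoller \cite{CCS}; see \cite{Redlinger,Wiegner} for strongly coupled systems. Here the sign condition is needed only at large densities, and the region obtained is unbounded.

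For Theorem \ref{th2}, the point is that the eventual bounds are independent of the data and, after a normalization, of $B_1$ and $B_2$. The term $-uv$ can then absorb the taxis term in an energy estimate that makes no use of the diffusion of $u$.

\section{Proof of Theorem 1.1}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. All constants may depend on $\Omega$, $\chi$, $d$ and $D$ without further mention. By \eqref{1.3}, we can fix $\gamma$ and $s_0>0$ such that
\begin{equation}\label{2.1}
0<\gamma<\min\Big\{1,\frac2N\Big\},\qquad D(s)\ge d+\frac\chi\gamma\quad\hbox{and}\quad D'(s)\ge0\quad\hbox{for all }s\ge s_0 .
\end{equation}

We begin with some properties of the Neumann heat semigroup $S(t):=e^{td\Delta}$. For (i) and (ii) see \cite[Lemma 1.3]{W10}. Part (iii) follows from the positivity and continuity of the heat kernel at $t=1$ and the conservation of $\io S(t)\varphi$.

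\begin{lemma}\label{l1}
Let $1\le r\le\infty$ and $2\le q<\infty$. There are positive constants $k_0$, $k_1$, $k_2$ and $k(q)$ such that for all $t>0$:

(i) $\|S(t)\varphi\|_\infty\le k_1(1+t^{-\frac N{2r}})\|\varphi\|_r$;

(ii) $\|\nabla S(t)\varphi\|_\infty\le k_2(1+t^{-\frac12})\|\varphi\|_\infty$ and $\|\nabla S(t)\varphi\|_q\le k(q)\|\nabla\varphi\|_q$;

(iii) $S(t)\varphi\ge k_0\io\varphi$ in $\Omega$, if $\varphi\ge0$ and $t\ge1$.
\end{lemma}

For $\eps\in(0,1)$ let $D_\eps(s):=D(s+\eps)$. If $D\in C^3([0,\infty))$ and $D(0)>0$, we also admit $\eps=0$. Each $D_\eps$ is positive and of class $C^3$ on $[0,\infty)$, and satisfies \eqref{2.1} with the same $\gamma$ and $s_0$. The next lemma is the standard local existence result for triangular parabolic systems (see \cite{Amann}, and \cite{RW2} for the present model).

\begin{lemma}\label{l2}
Let $q>\max\{2,N\}$. Problem \eqref{1.1}, with $D$ replaced by $D_\eps$, has a unique maximal classical solution
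$$u_\eps,v_\eps\in C^0([0,T_\eps);W^{1,q}(\Omega))\cap C^{2,1}(\Om\times(0,T_\eps)),\qquad u_\eps\ge0,\quad v_\eps>0 .$$
If $T_\eps<\infty$, then $\|u_\eps(\cdot,t)\|_\infty+\|v_\eps(\cdot,t)\|_{W^{1,q}(\Omega)}+\|1/v_\eps(\cdot,t)\|_\infty$ is unbounded as $t\nearrow T_\eps$.
\end{lemma}

Until the proof of Theorem \ref{th1} we write $(u,v)$ for $(u_\eps,v_\eps)$. No constant below depends on $\eps$.

\begin{lemma}\label{l3}
We have $v\ge e^{-t}\min v_0$ in $\Om\times[0,T_\eps)$. If \eqref{1.6} holds, there are positive constants $\delta_0$ and $\tau_0$, independent of $u_0$ and $v_0$, such that $v\ge\delta_0$ whenever $\tau_0\le t<T_\eps$.
\end{lemma}

\begin{proof}
Since $uv\ge0$,
\begin{equation}\label{2.2}
v(\cdot,t)\ge e^{-t}S(t)v_0+\int_0^te^{-(t-s)}S(t-s)B_2(\cdot,s)ds .
\end{equation}
This gives the first claim. Under \eqref{1.6}, choose $b>0$ and $\tau_0\ge2$ such that $\io B_2(\cdot,s)\ge b$ for $s\ge\tau_0-2$. Restricting the integral in \eqref{2.2} to $(t-2,t-1)$ and using Lemma \ref{l1}(iii), we obtain $v\ge e^{-2}k_0b$ for $t\ge\tau_0$.
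\end{proof}

In the next five lemmas we fix $0\le t_0<T\le T_\eps$ and numbers $\delta>0$ and $\Lambda\ge2$ such that
\begin{equation}\label{2.3}
v\ge\delta\ \hbox{ in }\Om\times[t_0,T),\qquad \sup B_1+\sup B_2\le\Lambda\delta,\qquad \frac1\delta\le\Lambda .
\end{equation}
We put $V:=v/\delta$. Then $V\ge1$ on this time interval, and
\begin{equation}\label{2.4}
V_t=d\Delta V-V+uV+\frac{B_2}\delta,\qquad 0\le\frac{B_2}\delta\le\Lambda .
\end{equation}

\begin{lemma}\label{l4}
For all $t\in[t_0,T)$,
\begin{equation}\label{2.5}
\io V(\cdot,t)\le4\Lambda^2|\Omega|+e^{-\frac{t-t_0}{2\Lambda}}\io\big(2\Lambda u+V\big)(\cdot,t_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $y:=\delta^{-1}\io(2u+v)$. By \eqref{1.1} and \eqref{2.3},
$$y'=-\io uV-\io V+\frac1\delta\io(2B_1+B_2)\le-\io u-\io V+2\Lambda|\Omega|\le-\frac y{2\Lambda}+2\Lambda|\Omega| .$$
Integrating this inequality gives \eqref{2.5}.
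\end{proof}

We now introduce the new variable. Let $s_*:=\max\{s_0,\Lambda\}$ and
\begin{equation}\label{2.6}
G(s):=\left\{\begin{array}{ll}0,&0\le s\le s_*,\\[1mm] \displaystyle\int_{s_*}^s\frac{D_\eps(\sigma)-d}\sigma\,d\sigma,&s>s_*,\end{array}\right.
\qquad \Theta:=G(u)-\chi\ln V .
\end{equation}
The function $G$ is continuous and nondecreasing, and by \eqref{2.1},
\begin{equation}\label{2.7}
G(s)\ge\frac\chi\gamma\ln\frac s{s_*}\quad\hbox{for all }s>0 .
\end{equation}
The following computation is the heart of the proof.

\begin{lemma}\label{l5}
Let $E:=D_\eps(u)-d$. At every point of $\Om\times(t_0,T)$ where $u>s_*$, we have
\begin{equation}\label{2.8}
\Theta_t=D_\eps(u)\Delta\Theta+\mathbf b\cdot\nabla\Theta-d\Big(uD_\eps'(u)+\frac{E(E-\chi)}\chi\Big)\frac{|\nabla u|^2}{u^2}+\mathcal R,
\end{equation}
where
$$\mathbf b=\Big(1+\frac{2d}\chi\Big)\frac Eu\nabla u-\frac d\chi\nabla\Theta,\qquad
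\mathcal R=-E\Big(v-\frac{B_1}u\Big)-\chi\Big(u-1+\frac{B_2}v\Big).$$
In particular, at such points
\begin{equation}\label{2.9}
\Theta_t\le D_\eps(u)\Delta\Theta+\mathbf b\cdot\nabla\Theta-\chi .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi:=\ln V$, and abbreviate $D_\eps(u)$ and $D_\eps'(u)$ by $D$ and $D'$. The two equations read
$$
\begin{aligned}
u_t&=D\Delta u+D'|\nabla u|^2-\chi\nabla u\cdot\nabla\phi-\chi u\Delta\phi-uv+B_1,\\
\phi_t&=d\Delta\phi+d|\nabla\phi|^2-1+u+\frac{B_2}v .
\end{aligned}
$$
Since $G'(u)=E/u$ and $E+d=D$, it follows that
$$
\Theta_t=D\Big(\frac Eu\Delta u-\chi\Delta\phi\Big)+\frac{ED'}u|\nabla u|^2-\frac{\chi E}u\nabla u\cdot\nabla\phi-\chi d|\nabla\phi|^2+\mathcal R .
$$
On the other hand,
$$\Delta\Theta=\frac Eu\Delta u-\chi\Delta\phi+\Big(\frac{D'}u-\frac E{u^2}\Big)|\nabla u|^2 .$$
All second derivatives therefore cancel in $\Theta_t-D\Delta\Theta$, and we are left with
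\begin{equation}\label{2.10}
\Theta_t-D\Delta\Theta=(DE-duD')\frac{|\nabla u|^2}{u^2}-\frac{\chi E}u\nabla u\cdot\nabla\phi-\chi d|\nabla\phi|^2+\mathcal R .
\end{equation}
Substituting $\chi\nabla\phi=\frac Eu\nabla u-\nabla\Theta$, we find
$$-\frac{\chi E}u\nabla u\cdot\nabla\phi-\chi d|\nabla\phi|^2=-\Big(1+\frac d\chi\Big)E^2\frac{|\nabla u|^2}{u^2}+\mathbf b\cdot\nabla\Theta .$$
As $DE-E^2=dE$, this turns \eqref{2.10} into \eqref{2.8}.

If $u>s_*$, then $D'\ge0$ and $E\ge\chi/\gamma>\chi$ by \eqref{2.1}, so the third term on the right of \eqref{2.8} is nonpositive. Moreover, $u>\Lambda\ge2$, and \eqref{2.3} gives $B_1/u\le\delta\le v$. Hence $\mathcal R\le-\chi$, which proves \eqref{2.9}.
\end{proof}

\begin{lemma}\label{l6}
Let $\Theta_0:=G(\|u(\cdot,t_0)\|_\infty)$ and $h(t):=\big(\Theta_0-\frac\chi2(t-t_0)\big)_+$. Then
\begin{equation}\label{2.11}
\Theta\le h(t)\quad\hbox{and}\quad u\le s_*e^{\frac\gamma\chi h(t)}V^\gamma\qquad\hbox{in }\Om\times[t_0,T).
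\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$. The function $\Theta$ is continuous, and $\Theta(\cdot,t_0)\le\Theta_0$ because $V\ge1$. Suppose that $\Theta<h+\eta$ fails somewhere. Then there are a first time $t_1\in(t_0,T)$ and a point $x_1\in\Om$ with $\Theta(x_1,t_1)=h(t_1)+\eta$. At this point $G(u)\ge\Theta>0$, so $u>s_*$. Hence $\Theta$ is of class $C^{2,1}$ near $(x_1,t_1)$, and \eqref{2.9} holds there. Since $t_1$ is the first such time and $h$ decreases at a rate of at most $\frac\chi2$,
\begin{equation}\label{2.12}
\Theta_t(x_1,t_1)\ge-\frac\chi2 .
\end{equation}

The function $\Theta(\cdot,t_1)$ attains its maximum over $\Om$ at $x_1$. We claim that $\nabla\Theta=0$ and $\Delta\Theta\le0$ at this point. This is clear if $x_1\in\Omega$. If $x_1\in\partial\Omega$, the tangential derivatives of $\Theta$ vanish by maximality, and the normal derivative vanishes by the boundary conditions. Taylor's formula then shows that the Hessian form of $\Theta$ is nonpositive on all vectors $\xi$ with $\xi\cdot\nu<0$. Being even and continuous in $\xi$, it is nonpositive on all of $\mathbb R^N$, and the claim follows.

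Thus \eqref{2.9} gives $\Theta_t(x_1,t_1)\le-\chi$, which contradicts \eqref{2.12}. Letting $\eta\searrow0$, we obtain $\Theta\le h$. The second inequality in \eqref{2.11} now follows from \eqref{2.7}.
\end{proof}

Because $\gamma<\frac2N$, this estimate allows us to pass from an $L^1$-bound for $V$ to an $L^\infty$-bound.

\begin{lemma}\label{l7}
Let $t_1\in[t_0,T)$, and suppose that $u\le KV^\gamma$ and $\io V\le M$ for $t\in[t_1,T)$. Then there is $L_1=L_1(K,M,\Lambda)$ such that
\begin{equation}\label{2.13}
\|V(\cdot,t)\|_\infty\le L_1+2e^{-\frac{t-t_1}2}\|V(\cdot,t_1)\|_\infty\quad\hbox{for all }t\in[t_1,T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.1} we can fix $r$ with $\max\{1,\frac N2\}<r<\frac1\gamma$. Then $\theta:=1+\gamma-\frac1r$ lies in $(0,1)$. With $z(t):=\|V(\cdot,t)\|_\infty$ we have
$$\|uV\|_r\le K\Big(\io V^{(1+\gamma)r}\Big)^{\frac1r}\le KM^{\frac1r}z^\theta .$$
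Let $J(\sigma):=k_1(1+\sigma^{-\frac N{2r}})e^{-\sigma}$. Since $r>\frac N2$, we can choose $\eta>0$ with $\eta\int_0^\infty J(\sigma)e^{\sigma/2}d\sigma\le\frac12$. Young's inequality gives $KM^{1/r}z^\theta\le\eta z+c_1$ with $c_1=c_1(K,M)$. Hence, by the variation-of-constants formula for \eqref{2.4} and Lemma \ref{l1}(i),
$$z(t)\le e^{-(t-t_1)}z(t_1)+c_2+\eta\int_{t_1}^tJ(t-s)z(s)ds,\qquad c_2:=\Lambda+c_1\int_0^\infty J .$$
The function $\omega(t):=c_2+e^{-\frac{t-t_1}2}z(t_1)$ satisfies $\eta\int_{t_1}^tJ(t-s)\omega(s)ds\le\frac12\omega(t)$. So for each $T'\in(t_1,T)$, the finite number $P:=\max_{[t_1,T']}z/\omega$ obeys $P\le1+\frac P2$. Thus $z\le2\omega$, which is \eqref{2.13} with $L_1=2c_2$.
\end{proof}

We collect these estimates in a form that will also be used in Section 3.

\begin{lemma}\label{l8}
There is $L=L(\Lambda)$, and for each $R>0$ there are $C(\Lambda,R)$ and $\tau(\Lambda,R)$, with the following property. If \eqref{2.3} holds and $\|u(\cdot,t_0)\|_\infty+\|V(\cdot,t_0)\|_\infty\le R$, then
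\begin{equation}\label{2.14}
\|u(\cdot,t)\|_\infty+\|V(\cdot,t)\|_\infty\le C(\Lambda,R)\quad\hbox{for }t_0\le t<T,
\end{equation}
and
\begin{equation}\label{2.15}
\|u(\cdot,t)\|_\infty+\|V(\cdot,t)\|_\infty+\|\nabla V(\cdot,t)\|_\infty\le L\quad\hbox{for }t_0+\tau(\Lambda,R)\le t<T .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta_0\le\ln(1+R)\max_{[0,R+1]}D$. By Lemmas \ref{l4} and \ref{l6}, the hypotheses of Lemma \ref{l7} hold with $t_1=t_0$ and with $K$ and $M$ depending only on $\Lambda$ and $R$. This bounds $V$, and then also $u\le KV^\gamma$. Hence \eqref{2.14} holds.

The same two lemmas give $\tau_1=\tau_1(\Lambda,R)$ such that
$$u\le s_*V^\gamma\quad\hbox{and}\quad\io V\le5\Lambda^2|\Omega|\qquad\hbox{for }t\ge t_0+\tau_1 .$$
These bounds do not involve $R$. We apply Lemma \ref{l7} with $t_1=t_0+\tau_1$, using \eqref{2.14} to estimate $V(\cdot,t_1)$. This yields $c_1=c_1(\Lambda)$ and $\tau_2=\tau_2(\Lambda,R)$ such that $\|u\|_\infty+\|V\|_\infty\le c_1$ for $t\ge t_0+\tau_2$. Finally, for $t\ge t_0+\tau_2+1$, the variation-of-constants formula on $(t-1,t)$ and Lemma \ref{l1}(ii) show that
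$$\|\nabla V(\cdot,t)\|_\infty\le2k_2c_1+3k_2(c_1^2+\Lambda).$$
This proves \eqref{2.15}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\it Step 1: bounds for $(u_\eps,v_\eps)$.} Fix a finite $T>0$. By Lemma \ref{l3}, \eqref{2.3} holds on $[0,\min\{T,T_\eps\})$ with $\delta=e^{-T}\min v_0$ and a suitable $\Lambda$. So $u_\eps$ and $v_\eps$ are bounded there by \eqref{2.14}. Moreover, Lemma \ref{l1}(ii) gives
\begin{equation}\label{2.16}
\|\nabla v_\eps(\cdot,t)\|_q\le k(q)\|\nabla v_0\|_q+C(q)\sup_{0<s<t}\|(u_\eps v_\eps+B_2)(\cdot,s)\|_\infty .
\end{equation}
By Lemma \ref{l2}, it follows that $T_\eps=\infty$, and $(u_\eps,v_\eps)$ satisfies \eqref{1.5} uniformly in $\eps$.

If \eqref{1.6} holds, we apply Lemma \ref{l8} once more, with $t_0=\tau_0$, $\delta=\delta_0$ and $T=\infty$. Now $\delta$ and $\Lambda$ are independent of the initial data, and $R$ is independent of $\eps$ by what we have just shown. Hence \eqref{2.14} and \eqref{2.16} give \eqref{1.5} with $T=\infty$, uniformly in $\eps$. By \eqref{2.15}, the expression in \eqref{1.7} is at most a constant $C_\infty$ independent of the data, after a waiting time independent of $\eps$.

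If $D\in C^3([0,\infty))$ and $D(0)>0$, we take $\eps=0$, and the proof is complete.

{\it Step 2: the limit $\eps\searrow0$.} Let $A_\eps(s):=\int_0^sD_\eps(\sigma)d\sigma$. Then $A_\eps\to A$ locally uniformly on $[0,\infty)$. Testing the first equation with $A_\eps(u_\eps)$, we obtain
$$\frac d{dt}\io\int_0^{u_\eps}A_\eps(s)ds+\frac12\io|\nabla A_\eps(u_\eps)|^2\le\frac{\chi^2}2\io\frac{u_\eps^2}{v_\eps^2}|\nabla v_\eps|^2+\io B_1A_\eps(u_\eps).$$
Write $H:=W^{1,2}(\Omega)$. By Step 1, for each finite $T$ the family $A_\eps(u_\eps)$ is bounded in $L^2(0,T;H)$. The equations then show that $\partial_tu_\eps$ and $\partial_tv_\eps$ are bounded in $L^2(0,T;H^*)$. By the Aubin--Lions--Simon lemma \cite{Simon}, there is a sequence $\eps\searrow0$ along which, for every $T$,
$$
\begin{array}{l}
u_\eps\to u\ \hbox{ in }C^0([0,T];H^*)\ \hbox{and weakly-$*$ in }L^\infty(\Omega\times(0,T)),\\[1mm]
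v_\eps\to v\ \hbox{ in }C^0(\Om\times[0,T])\ \hbox{and weakly in }L^2(0,T;H).
\end{array}
$$
It follows that
$$\Big|\int_0^T\!\!\io A_\eps(u_\eps)(u_\eps-u)\Big|\le\|A_\eps(u_\eps)\|_{L^2(0,T;H)}\|u_\eps-u\|_{L^2(0,T;H^*)}\to0 .$$
Since also $A_\eps(u_\eps)-A(u_\eps)\to0$ uniformly and $\int_0^T\!\io A(u)(u_\eps-u)\to0$, we conclude that
$$\int_0^T\!\!\io\big(A(u_\eps)-A(u)\big)(u_\eps-u)\to0 .$$
As $A$ is strictly increasing, $u_\eps\to u$ almost everywhere along a subsequence. Consequently $A_\eps(u_\eps)\rightharpoonup A(u)$ in $L^2(0,T;H)$ and $u_\eps/v_\eps\to u/v$ in $L^2(\Omega\times(0,T))$. We may therefore pass to the limit in every term of \eqref{1.4}.

Finally, $u_\eps(\cdot,t)\to u(\cdot,t)$ weakly-$*$ in $L^\infty(\Omega)$ and $v_\eps(\cdot,t)\to v(\cdot,t)$ uniformly, for each fixed $t$. So \eqref{1.5} and \eqref{1.7} follow from Step 1 by lower semicontinuity of the norms.
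\end{proof}

\begin{remark}
The reaction terms enter \eqref{2.8} only through $\mathcal R$. Consider, for instance, the Keller--Segel system with logarithmic sensitivity, in which the first equation has no reaction terms and $v_t=d\Delta v-v+u$. There $\mathcal R=\chi(1-\frac uv)\le\chi$. The proof of Lemma \ref{l6}, with $h(t)=\Theta_0+2\chi t$, then gives $u\le C(T)v^\gamma$ on each finite interval $(0,T)$. Since $v\le\max\{\|v_0\|_\infty,\sup u\}$ and $\gamma<1$, both components are bounded on $(0,T)$. Thus, under \eqref{1.3}, this system also has global, locally bounded solutions in every dimension.
\end{remark}

\section{Proof of Theorem 1.2}

In this section $B_1$ and $B_2$ are constants satisfying \eqref{1.8}, with a number $\kappa\ge2$ to be fixed below. We again write $(u,v)$ for $(u_\eps,v_\eps)$, and we put
$$\delta:=\frac{B_2}2,\qquad V:=\frac v\delta .$$
By \eqref{1.8},
\begin{equation}\label{3.1}
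\delta\ge\frac\kappa2\ge1,\qquad u_*\le\frac1\kappa\le\frac12,\qquad B_1+B_2\le3\delta .
\end{equation}

\subsection{Eventual bounds independent of the sources}

\begin{lemma}\label{l9}
There is $L>0$, depending only on $\Omega$, $\chi$, $d$ and $D$, and there is $t_*>0$, independent of $\eps$, such that
\begin{equation}\label{3.2}
0\le u\le L,\qquad 1\le V\le L,\qquad|\nabla V|\le L\qquad\hbox{in }\Om\times[t_*,\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.2}, $v\ge B_2(1-e^{-t})\ge\delta$ for $t\ge1$. In view of \eqref{3.1}, condition \eqref{2.3} holds with $t_0=1$, $T=\infty$ and $\Lambda=3$. The functions $u(\cdot,1)$ and $V(\cdot,1)$ are bounded uniformly in $\eps$, by Step 1 in the proof of Theorem \ref{th1}. The claim now follows from \eqref{2.15}.
\end{proof}

\subsection{Convergence with exponential rate}

Let $U:=u-u_*$ and $W:=V-v_*/\delta$. Since $u_*v_*=B_1$ and $v_*=B_1+B_2$, we have
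\begin{equation}\label{3.3}
\begin{aligned}
U_t&=\nabla\cdot\big(D_\eps(u)\nabla u-\chi u\nabla\ln V\big)-\delta VU-\delta u_*W,\\
W_t&=d\Delta W-(1-u_*)W+VU .
\end{aligned}
\end{equation}
We set
$$Y(t):=\io\big(W^2+|\nabla W|^2+|\Delta W|^2\big)$$
and
$$c_1:=\frac\chi2(L+1)^2,\qquad c_2:=\min\Big\{d,\frac12\Big\},\qquad c_3:=\frac{2L^2}{c_2}.$$
These constants depend only on $\Omega$, $\chi$, $d$ and $D$.

\begin{lemma}\label{l10}
For all $t>t_*$,
\begin{equation}\label{3.4}
\frac1\delta\frac d{dt}\io U^2+\io U^2\le\Big(\frac{1+2c_1}\kappa\Big)^2Y
\end{equation}
and
\begin{equation}\label{3.5}
\frac d{dt}\io\big(W^2+|\nabla W|^2\big)+c_2Y\le c_3\io U^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.2}, $|u^2-u_*^2|\le(L+1)|U|$ and $|\Delta\ln V|\le|\Delta W|+L|\nabla W|$. Hence
$$\chi\io u\nabla u\cdot\nabla\ln V=-\frac\chi2\io(u^2-u_*^2)\Delta\ln V\le c_1\|U\|_2Y^{\frac12}.$$
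We multiply the first equation in \eqref{3.3} by $2U/\delta$, drop the diffusion term and use $V\ge1$. This gives
$$\frac1\delta\frac d{dt}\io U^2+2\io U^2\le2\Big(u_*+\frac{c_1}\delta\Big)\|U\|_2Y^{\frac12}.$$
Now \eqref{3.4} follows from \eqref{3.1} and Young's inequality.

Next we multiply the second equation in \eqref{3.3} by $2(W-\Delta W)$. Since $1-u_*\ge\frac12$, we obtain
$$\frac d{dt}\io\big(W^2+|\nabla W|^2\big)+2c_2Y\le2L\|U\|_2(2Y)^{\frac12}\le c_2Y+c_3\io U^2,$$
which is \eqref{3.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $\kappa\ge2$ so large that $4c_3(1+2c_1)^2\le c_2\kappa^2$. This choice depends only on $\Omega$, $\chi$, $d$ and $D$. Let
$$F(t):=\io\big(W^2+|\nabla W|^2\big)+\frac{2c_3}\delta\io U^2 .$$
By Lemma \ref{l10} and the inequality $c_2\le\delta$,
$$F'\le-\frac{c_2}2Y-c_3\io U^2\le-\frac{c_2}2F\qquad\hbox{for }t>t_* .$$
On $[0,t_*]$, the function $F$ is bounded uniformly in $\eps$. Hence $F(t)\le Ce^{-c_2t/2}$ for all $t>0$, with $C$ independent of $\eps$. Letting $\eps\searrow0$ as in the proof of Theorem \ref{th1}, we obtain \eqref{1.9}. The remaining assertions follow by interpolating between \eqref{1.9} and \eqref{1.5}, where we take $T=\infty$ and $q>N$.
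\end{proof}

\begin{remark}
Some restriction on the parameters is needed in Theorem \ref{th2}. Let $B_1,B_2>0$. On a Neumann eigenfunction of $-\Delta$ with eigenvalue $\lambda>0$, the linearization of \eqref{1.1} at $(u_*,v_*)$ has determinant
$$dD(u_*)\lambda^2+\big(D(u_*)(1-u_*)+dv_*-\chi u_*\big)\lambda+v_* .$$
This is negative when $\chi$ is large, and the equilibrium is then linearly unstable. For $D(s)=s^{m-1}$ with $m>1$, Theorem \ref{th1} applies in this pattern-forming regime as well. It shows that the eventual height of any hotspot is bounded independently of the initial data.
\end{remark}

\end{document}
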